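\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Corollary}[thm]{Corollary}
\newtheorem{theoremn}{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\quot}{/\!\!/}
\newcommand{\sy}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title[Morphisms between moduli spaces of points]{Morphisms between moduli spaces of points in linear general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the morphisms between the moduli spaces $X(k,n)$ of $n$ ordered points of $\P^{k-1}$ in linear general position. Over $\C$, every non-constant holomorphic map $X(k,n)\to X(l,m)$ is composed of relabelings, forgetful maps, projections from marked points, Gale transforms and Veronese embeddings. The same holds for morphisms in odd characteristic, up to Frobenius. As an application we compute the automorphisms and the pseudo-automorphisms of the symmetric GIT quotient $(\P^{k-1})^n\quot PGL(k)$ for every $k$.
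\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
This paper is devoted to the morphisms between the moduli spaces $X(k,n)$ of $n$ ordered points of $\P^{k-1}$ in linear general position, taken up to projective equivalence. We always assume $2\leq k\leq n-2$, so that $X(k,n)$ is a smooth affine variety of positive dimension $(k-1)(n-k-1)$.

The first cases are classical. We have $X(2,n)=\mathcal{M}_{0,n}$. The surface $X(2,5)\cong X(3,5)$ is the complement of the ten lines in the quintic del Pezzo surface, and its five conic bundles map it onto $X(2,4)$. The fourfold $X(3,6)$ maps onto this surface by dropping a point or by projecting from it. It also carries an involution which is not a relabeling, the Gale transform, whose fixed locus is the copy of $\mathcal{M}_{0,6}$ given by six points on a conic \cite{DO88}.

These constructions exist in any dimension. Set $[n]=\{1,\dots,n\}$, and fix a subset $C\subset[n]$ and an injection $\iota:[m]\to[n]\setminus C$ such that $r=k-|C|$ satisfies $2\leq r\leq m-2$. Projecting the points with labels $\iota(1),\dots,\iota(m)$ from the span of the points with labels in $C$ gives a morphism
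$$\pi_{C,\iota}:X(k,n)\to X(r,m).$$
Moreover, we have the Gale transform, and the morphism induced by the embedding of $\P^1$ in $\P^{l-1}$ as a rational normal curve:
$$\gamma:X(r,m)\to X(m-r,m),\qquad \nu_l:X(2,m)\to X(l,m).$$
The problem we address is whether there is any other way of producing a configuration in linear general position out of another one. We refer to B. Farb's survey \cite{Fa23} for the general program of characterizing classical constructions as the only holomorphic maps between their moduli spaces.

For $k=l=2$ the answer is in the work of V. Lin \cite{Li04}, see also \cite{CS23}: a non-constant holomorphic map $\mathcal{M}_{0,n}\to\mathcal{M}_{0,m}$ forgets some points and relabels the others. In higher dimension the closest work is due to Y. Feler \cite{Fe08}. He proved that the non-constant holomorphic functions omitting the values $0$ and $1$ are cross-ratios, and he classified, for $n$ large enough, the self-maps of the configuration space that are equivariant for the symmetric group. As far as we know, the problem was open for self-maps without equivariance, and for maps between different spaces. We solve it for all values of the four parameters.

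\begin{theoremn}\label{main}
Let $f:X(k,n)\to X(l,m)$ be a non-constant morphism over an algebraically closed field of characteristic different from $2$. Then $m\leq n$ and, up to a power of Frobenius in positive characteristic, $f$ is one of the following:
\begin{itemize}
\item[(i)] $\pi_{C,\iota}$, with $k-|C|=l$;
\item[(ii)] $\gamma\circ\pi_{C,\iota}$, with $k-|C|=m-l$;
\item[(iii)] $\nu_l\circ\pi_{C,\iota}$, with $k-|C|=2$ and $3\leq l\leq m-3$;
\item[(iv)] $\nu_l\circ\gamma\circ\pi_{C,\iota}$, with $k-|C|=m-2$ and $3\leq l\leq m-3$.
\end{itemize}
Over $\C$ the same conclusion holds for non-constant holomorphic maps.
\end{theoremn}

In particular, the forgetful morphism $X(k,n+1)\to X(k,n)$ has no holomorphic section. The hypothesis on the characteristic is necessary, see Remark \ref{char2}.

As in \cite{Li04,Fe08}, the proof begins with the functions omitting $0$ and $1$ and the multiplicative relations among them. We then view a morphism to $X(l,m)$ as a matrix of units, and encode the divisor of each unit in a multilinear polynomial. Under this encoding a cross-ratio becomes a product of linear forms. Unique factorization leaves eight types of matrices and one exceptional pattern, and the minors of size three discard all of them except the four in Theorem \ref{main}.

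Our second result concerns the compactification $Q(k,n)=(\P^{k-1})^n\quot PGL(k)$ of $X(k,n)$ given by the symmetric polarization. We write $\PsAut$ for the group of birational self-maps that are isomorphisms in codimension one.

\begin{theoremn}\label{mainaut}
Let $n\geq 5$. Over an algebraically closed field of characteristic different from $2$ we have
$$\Aut(Q(k,n))=\PsAut(Q(k,n))=\Aut(X(k,n))\cong
\begin{cases}
S_n & \text{if } n\neq 2k,\\
S_n\times\Z/2\Z & \text{if } n=2k,
\end{cases}$$
where $\Z/2\Z$ is generated by the Gale transform.
\end{theoremn}

The isomorphism $\Aut(Q(2,n))\cong S_n$ is a theorem of M. Bolognesi and A. Massarenti \cite{BM21}, and the analogous statement for $\overline{\mathcal{M}}_{0,n}$ is due to A. Bruno and M. Mella \cite{BM13}. In Theorem \ref{pseudo} we also treat non-symmetric polarizations.

\subsection*{Plan of the paper}
Section \ref{secpre} sets up coordinates on $X(k,n)$ and describes the morphisms (i)--(iv) in these coordinates. Section \ref{seccr} deals with cross-ratios and their relations. Theorem \ref{main} is proved in Section \ref{secclass}, and Theorem \ref{mainaut} in Section \ref{secaut}.

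\section{Points in linear general position}\label{secpre}
We work over an algebraically closed field $\Bbbk$ of characteristic different from $2$. The letter $q$ denotes a power of the characteristic, possibly equal to $1$; in characteristic zero $q=1$. General references for this section are \cite{DO88,EP00}.

\subsection{Normal forms}
A configuration of $n$ points in $\P^{k-1}$ is represented by the columns $v_1,\dots,v_n$ of a $k\times n$ matrix. For a $k$-subset $I\subset[n]$ let $p_I$ be the corresponding maximal minor. The points are in linear general position if no $p_I$ vanishes. In this case the configuration is projectively equivalent to a unique one of the form $(\mathrm{Id}_k\,|\,A)$, where $A$ is \emph{normalized}, meaning that all the entries in its first row and first column equal $1$. This identifies $X(k,n)$ with the affine variety of normalized $k\times(n-k)$ matrices all of whose square minors, of any size, are non-zero. Raising the entries to the $q$-th power defines the Frobenius morphism $F_q:X(k,n)\to X(k,n)$.

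Set $s=m-l$. A morphism $f:X(k,n)\to X(l,m)$ is the same as a normalized $l\times s$ matrix $A=(a_{ij})$ of regular functions on $X(k,n)$ all of whose square minors are units. For $i\neq i'$ and $j\neq j'$ define
$$u^{ii'}_{jj'}=\frac{a_{ij}\,a_{i'j'}}{a_{ij'}\,a_{i'j}}.$$
These functions omit the values $0$ and $1$. They determine $f$, since $a_{ij}=u^{i1}_{j1}$ for $i,j\geq 2$. Exchanging the two upper or the two lower indices inverts them, and
\begin{equation}\label{cocycle}
u^{ii'}_{jj'}\,u^{ii'}_{j'j''}\,u^{ii'}_{j''j}=1,\qquad u^{ii'}_{jj'}\,u^{i'i''}_{jj'}\,u^{i''i}_{jj'}=1.
\end{equation}

\subsection{Units and their symbols}
The $p_I$ are irreducible and pairwise non-proportional polynomials on the space of $k\times n$ matrices. Hence a unit $u$ on $X(k,n)$ can be written in a unique way as $u=c\prod_Ip_I^{e_I}$ with $c\in\Bbbk^*$ and $e_I\in\Z$. We define the \emph{symbol} of $u$ as
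$$\sy{u}=\sum_Ie_Ix_I\in\Z[x_1,\dots,x_n],\qquad\text{where } x_I=\prod_{i\in I}x_i.$$
Then $\sy{uv}=\sy{u}+\sy{v}$, and $\sy{u}=0$ if and only if $u$ is constant.

Monomials are always understood to have coefficient $1$. By a \emph{binomial} we mean a difference $x_a-x_b$ of two distinct variables. Given distinct variables $y_1,\dots,y_s$ we write $\hat{y}_j=\prod_{j'\neq j}y_{j'}$.

\subsection{The standard morphisms}
The Gale transform replaces the row space of a matrix with its orthogonal complement. It satisfies $\gamma\circ\gamma=\mathrm{id}$, and it commutes with relabelings and with $F_q$. Up to signs and to a common factor, the maximal minor with columns $J\subset[m]$ of the image of a configuration is
\begin{equation}\label{minors}
p_{C\cup\iota(J)}\ \text{ for }\pi_{C,\iota},\qquad p_{[m]\setminus J}\ \text{ for }\gamma,\qquad \prod_{\{a,b\}\subset J}p_{\{a,b\}}\ \text{ for }\nu_l.
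\end{equation}

Note that $\pi_{C,\iota}$ is surjective. It is enough to check this for the map forgetting one point and for the projection from one point. In the first case we add a general point, and in the second we lift each point to a general point of the corresponding line through the center.

\begin{Lemma}\label{table}
Let $g$ be one of the morphisms \textup{(i)--(iv)} in Theorem \ref{main}. Set $z_i=x_{\iota(i)}$ for $1\leq i\leq l$ and $y_j=x_{\iota(l+j)}$ for $1\leq j\leq s$. The functions $u^{ii'}_{jj'}$ of $g$ have symbols
\begin{equation}\label{shape}
\sy{u^{ii'}_{jj'}}=\varepsilon\, x_C\,(Z_i-Z_{i'})(Y_j-Y_{j'}),
\end{equation}
where $(\varepsilon,Z_i,Y_j)$ is respectively
$$\textup{(i) }(1,\hat{z}_i,y_j),\quad \textup{(ii) }(1,z_i,\hat{y}_j),\quad \textup{(iii) }(-1,z_i,y_j),\quad \textup{(iv) }(-1,\hat{z}_i,\hat{y}_j).$$
\end{Lemma}
\begin{proof}
By Cramer's rule, up to sign and to rescaling rows and columns, $a_{ij}$ is the maximal minor of the image configuration with columns $J=([l]\setminus\{i\})\cup\{l+j\}$. Cases (i) and (ii) then follow from (\ref{minors}). Moreover, $\prod_{\{a,b\}\subset J}p_{\{a,b\}}$ equals $p_{\{i,l+j\}}^{-1}$ times a factor depending only on $i$ and a factor depending only on $j$. This gives (iii), and passing to complements we get (iv).
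\end{proof}

\begin{Lemma}\label{inverse}
Let $l,s\geq 3$, and let $(a_{ij})$ be the matrix of one of the morphisms \textup{(i)--(iv)}. Then the matrix $(a_{ij}^{-1})$ does not define a morphism to $X(l,m)$.
\end{Lemma}
\begin{proof}
In all four cases the image contains $\nu_l(t_1,\dots,t_m)$ for any distinct $t_1,\dots,t_m\in\Bbbk$. By Lagrange interpolation the matrix of this configuration is, up to rescaling rows and columns, the Cauchy matrix $(1/(t_i-t_{l+j}))$. Its entrywise inverse $(t_i-t_{l+j})$ has rank two. So the minors of size three of $(a_{ij}^{-1})$ are not units.
\end{proof}

\section{Cross-ratios}\label{seccr}
Let $H\subset[n]$ have cardinality $k-2$, and write $p_{Hab}=\det((v_h)_{h\in H},v_a,v_b)$. A \emph{cross-ratio} on $X(k,n)$ is a function
$$t=\frac{p_{Hac}\,p_{Hbd}}{p_{Had}\,p_{Hbc}}$$
with $a,b,c,d\notin H$ distinct. It is the usual cross-ratio of the projections of $v_a,v_b,v_c,v_d$ from the span of the points in $H$, so its image is exactly $\Bbbk\setminus\{0,1\}$. Its symbol is
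\begin{equation}\label{rect}
\sy{t}=x_H(x_a-x_b)(x_c-x_d).
\end{equation}
Up to sign this polynomial has exactly two binomial factors, and they have no variable in common. It determines $H$, and it determines $(a,b,c,d)$ up to the Klein four-group, which fixes $t$. Therefore \emph{a cross-ratio is determined by its symbol}.

\subsection{Functions omitting two values}
Two sets of the same cardinality are \emph{adjacent} if one is obtained from the other by replacing one element. We use the same word for the corresponding square-free monomials. Over $\C$ the next statement is due to Feler \cite{Fe08}. We include a proof that works in positive characteristic as well.

\begin{Proposition}\label{omit}
A non-constant regular function $u$ on $X(k,n)$ omitting $0$ and $1$ is of the form $t^q$, with $t$ a cross-ratio.
\end{Proposition}
\begin{proof}
Since $u$ and $1-u$ are units, we can write $u=-P_1/P_3$ with
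$$P_1+P_2+P_3=0,$$
where the $P_h$ are pairwise coprime and each is a non-zero constant times a product of maximal minors. As $u$ is invariant under rescaling the columns, the $P_h$ have the same degree in each column. In particular none of them is constant. Thus the sets $\mathcal{S}_h=\{I : p_I \text{ divides } P_h\}$ are non-empty and pairwise disjoint.

For $T_1,T_2\subset[n]$ let $L(T_1,T_2)$ be the linear space of matrices whose first row vanishes in the columns $T_1$ and whose second row vanishes in the columns $T_2$. The minor $p_K$ is not identically zero on $L(T_1,T_2)$ if and only if there are two distinct indices, one in $K\setminus T_1$ and the other in $K\setminus T_2$.

Take $I\in\mathcal{S}_1$ and $J\in\mathcal{S}_2$. Both $P_1$ and $P_2$ vanish on $L(I,J)$, hence so does $p_K$ for some $K\in\mathcal{S}_3$. The sets $K\setminus I$ and $K\setminus J$ are non-empty, so they must be the same singleton $\{d\}$. It follows that $I$ and $J$ are adjacent, and
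$$I=G\cup\{a\},\qquad J=G\cup\{b\},\qquad K=G\cup\{d\}.$$
The same argument on $L(I\cup J,\emptyset)$ gives $K'\in\mathcal{S}_3$ contained in $I\cup J$. Then $K'=H\cup\{a,b\}$ and $K=H\cup\{c,d\}$, where $G=H\cup\{c\}$. By symmetry we have proved that members of different $\mathcal{S}_h$ are always adjacent, and that each $\mathcal{S}_h$ contains two distinct non-adjacent members.

The sets adjacent to both $K$ and $K'$ are
$$H\cup\{a,c\},\quad H\cup\{b,d\},\quad H\cup\{b,c\},\quad H\cup\{a,d\}.$$
The only non-adjacent pairs among them are the first two and the last two, so these pairs are $\mathcal{S}_1$ and $\mathcal{S}_2$. A member of $\mathcal{S}_3$ is adjacent to both members of $\mathcal{S}_1$ and is not in $\mathcal{S}_2$, whence $\mathcal{S}_3=\{K,K'\}$. Comparing the degrees of $P_1$ and $P_3$ in the columns $a,b,c,d$ we get $u=\kappa t^e$, with $\kappa\in\Bbbk^*$, $e\geq 1$ and $t$ a cross-ratio. Since $t$ takes every value different from $0$ and $1$, the only root of $\kappa T^e-1$ is $T=1$. Hence $\kappa=1$ and $e$ is of the form $q$.
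\end{proof}

\subsection{Multiplicative relations}
We now describe the families of cross-ratios satisfying one of the two sets of relations (\ref{cocycle}). Such families appear in \cite{Li04,Fe08} as simplices of a complex of cross-ratios. We need them in terms of symbols, and begin with the well-known description of the cliques of the Johnson graph.

\begin{Lemma}\label{clique}
Let $\mu_1,\dots,\mu_s$, with $s\geq 3$, be pairwise adjacent square-free monomials. There are distinct variables $y_1,\dots,y_s$, and a monomial $x_C$ in the other variables, such that either $\mu_j=x_Cy_j$ for all $j$, or $\mu_j=x_C\hat{y}_j$ for all $j$. In both cases the binomial factor of $\mu_j-\mu_{j'}$ is $\pm(y_j-y_{j'})$.
\end{Lemma}
\begin{proof}
Let $\mu_1,\mu_2$ correspond to $G\cup\{a\}$, $G\cup\{b\}$. A set adjacent to both is either $G\cup\{d\}$ with $d\neq a,b$, or $(G\setminus\{c\})\cup\{a,b\}$ with $c\in G$. A set of the first kind is not adjacent to a set of the second kind. So either all our sets contain $G$, or they are all contained in $G\cup\{a,b\}$.
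\end{proof}

\begin{Lemma}\label{triple}
Let $u_1,u_2,u_3$ be regular functions on $X(k,n)$ omitting $0$ and $1$, not all constant, with $u_1u_2u_3=1$. Then $u_h=t_h^q$ for cross-ratios $t_h$ and the same $q$. The symbols $\sy{t_h}$ have a common binomial factor, unique up to sign, and their remaining binomial factors are, up to sign, the three differences of three distinct variables.
\end{Lemma}
\begin{proof}
At most one of the $u_h$ is constant. If $u_3$ were constant, then $u_1$ and $u_2^{-1}$ would have the same symbol. By Proposition \ref{omit} they would be equal, giving $u_3=1$. So $u_h=t_h^{q_h}$ for each $h$. Setting $R_h=\sy{t_h}$ we have $\sum q_hR_h=0$.

Suppose that the $q_h$ are not all equal. Divide by the smallest and reduce modulo the characteristic, which is at least $3$. We find that one of the $R_h$, or the sum of two of them, vanishes modulo the characteristic. The first case is absurd. In the second case the sum has coefficients between $-2$ and $2$, so it is zero, and then the third symbol is zero as well. Hence the $q_h$ coincide, $t_1t_2t_3=1$ and $R_1+R_2+R_3=0$.

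Each $R_h$ has four terms with coefficients $\pm1$, so a monomial occurring in one of them occurs in exactly two. It follows that any two of them share exactly two monomials, and
$$R_1=E_2-E_3,\qquad R_2=E_3-E_1,\qquad R_3=E_1-E_2,$$
where the $E_h$ have two terms each and no monomial in common.

Suppose that the two coefficients of some $E_h$ are equal. Then the same holds for all the $E_h$. In (\ref{rect}) two terms with the same sign determine $H$ and $\{a,b,c,d\}$. Thus $t_1,t_2,t_3$ are cross-ratios of the same four points of $\P^1$, and belong to the list
$$t^{\pm1},\qquad \left(\frac{1}{1-t}\right)^{\pm1},\qquad \left(\frac{t-1}{t}\right)^{\pm1}.$$
A constant product of three members of this list equals $-1$, contradicting $t_1t_2t_3=1$.

So each $E_h$ is a difference of two monomials. When (\ref{rect}) is split into two such differences, it takes the form $\beta\mu-\beta\mu'$ with $\beta$ a binomial and $\mu,\mu'$ adjacent monomials. Therefore $E_h=\beta\mu_h$ for a single binomial $\beta$ and pairwise adjacent monomials $\mu_1,\mu_2,\mu_3$. Lemma \ref{clique} gives the remaining factors, and shows that none of them is common to the three symbols.
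\end{proof}

\begin{Proposition}\label{row}
Let $s\geq 3$, and let $t_{jj'}$, for distinct $j,j'\in[s]$, be cross-ratios such that $t_{jj'}t_{j'j}=1$ and $t_{jj'}t_{j'j''}t_{j''j}=1$. Then
$$\sy{t_{jj'}}=x_C\,\beta\,(Y_j-Y_{j'}),$$
where $\beta$ is a binomial, and either $Y_j=y_j$ for all $j$ or $Y_j=\hat{y}_j$ for all $j$. The variables $y_1,\dots,y_s$, those of $\beta$ and those of $x_C$ are all distinct.
\end{Proposition}
\begin{proof}
Write $R_{jj'}=\sy{t_{jj'}}$. We first show that these polynomials have a common binomial factor. For $s=3$ this is Lemma \ref{triple}. Let $s=4$, and let $\beta_h$ be the common factor attached to the three indices different from $h$. Suppose that the $\beta_h$ are pairwise distinct up to sign. The symbols $R_{23},R_{31},R_{12}$ have common factor $\beta_4$ and remaining factors $\beta_1,\beta_2,\beta_3$, so $\beta_1$ and $\beta_2$ share a variable by Lemma \ref{triple}. This is impossible, because they are the two binomial factors of $R_{34}$. So we may assume $\beta_3=\pm\beta_4$. This binomial divides $R_{12},R_{13},R_{14}$, and hence all the $R_{jj'}$. For arbitrary $s$, let $\beta$ be the common factor attached to $\{1,2,3\}$. The case $s=4$ applied to $\{1,2,3,j\}$, together with the uniqueness in Lemma \ref{triple}, shows that $\beta$ divides each $R_{1j}$, and hence each $R_{jj'}$.

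Now, the $w_j=R_{j1}/\beta$ for $j\geq 2$ are differences of two monomials, and so are the $w_j-w_{j'}$. Thus any two of the $w_j$ have either the same positive term or the same negative term, but not both. Distinct ordered pairs that agree pairwise in one coordinate all agree in the same coordinate. After replacing $\beta$ with $-\beta$ if necessary, we can then write $w_j=\mu_j-\mu_1$. So $R_{jj'}=\beta(\mu_j-\mu_{j'})$. By (\ref{rect}) the $\mu_j$ are pairwise adjacent and do not involve the variables of $\beta$, and Lemma \ref{clique} concludes the proof.
\end{proof}

\section{Classification of morphisms}\label{secclass}
Let $f:X(k,n)\to X(l,m)$ be a non-constant morphism, with normalized matrix $A=(a_{ij})$. We say that $f$ is \emph{untwisted} if all the functions $u^{ii'}_{jj'}$ are cross-ratios. In this case we write $R^{ii'}_{jj'}=\sy{u^{ii'}_{jj'}}$, and these polynomials determine $f$.

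\begin{Lemma}\label{untwist}
We have $f=F_q\circ f_0$ with $f_0$ untwisted.
\end{Lemma}
\begin{proof}
Some $u^{ii'}_{jj'}$ is non-constant, so by Proposition \ref{omit} it is the $q$-th power of a cross-ratio. By (\ref{cocycle}) and Lemma \ref{triple} this property, with the same $q$, is preserved when one index is changed. Hence it holds for all the $u^{ii'}_{jj'}$. In particular $a_{ij}=b_{ij}^q$ for a normalized matrix $B=(b_{ij})$ of regular functions. The minors of $A$ are the $q$-th powers of those of $B$, so $B$ defines the required $f_0$.
\end{proof}

\subsection{Morphisms to $\mathcal{M}_{0,m}$}

\begin{Proposition}\label{ranktwo}
If $l=2$ and $f$ is untwisted, then $f$ is of type \textup{(i)} or \textup{(ii)}. In particular, $f$ is surjective.
\end{Proposition}
\begin{proof}
By (\ref{rect}) if $s=2$, and by Proposition \ref{row} if $s\geq 3$, we have $R^{12}_{jj'}=x_C\beta(Y_j-Y_{j'})$. If $Y_j=y_j$, name the variables of $\beta$ so that $\beta=z_2-z_1=\hat{z}_1-\hat{z}_2$. Comparing degrees gives $k-|C|=2$. If instead $Y_j=\hat{y}_j$, write $\beta=z_1-z_2$; now $k-|C|=m-2$. Define $\iota$ by $x_{\iota(i)}=z_i$ and $x_{\iota(2+j)}=y_j$. By Lemma \ref{table}, $f$ has the symbols of $\pi_{C,\iota}$ in the first case, and those of $\gamma\circ\pi_{C,\iota}$ in the second.
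\end{proof}

\subsection{The general case}
Assume now that $l,s\geq 3$ and that $f$ is untwisted. By Proposition \ref{row}, for fixed $i,i'$ the $R^{ii'}_{jj'}$ have a common binomial factor $\beta_{ii'}$, and for fixed $j,j'$ they have a common binomial factor $\delta_{jj'}$. Both are unique up to sign. The main point is that they are different.

\begin{Lemma}\label{distinct}
We have $\beta_{ii'}\neq\pm\delta_{jj'}$ for all $i\neq i'$ and $j\neq j'$.
\end{Lemma}
\begin{proof}
Permuting the rows and the columns of $A$, and normalizing again, we may suppose for contradiction that $\beta_{12}=\delta_{12}=\beta$. We only use the upper left $3\times 3$ block of $A$.

We claim that $\beta$ divides $R^{ii'}_{jj'}$ for all $i,i',j,j'\leq 3$. If one of $\beta_{13},\beta_{23},\delta_{13},\delta_{23}$ equals $\pm\beta$, this follows from (\ref{cocycle}). Suppose that none does, and let $x_c-x_d$ be the other binomial factor of $R^{12}_{12}$. The symbols $R^{12}_{12},R^{12}_{23},R^{12}_{31}$ have common factor $\beta$ and remaining factors $x_c-x_d,\delta_{23},\delta_{13}$. Applying Lemma \ref{triple} to them, and then to $R^{12}_{12},R^{23}_{12},R^{31}_{12}$, we get up to signs
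$$\{\delta_{13},\delta_{23}\}=\{x_c-x_e,\,x_d-x_e\},\qquad \{\beta_{13},\beta_{23}\}=\{x_c-x_{e'},\,x_d-x_{e'}\}.$$
For $i,j\in\{1,2\}$ both $\beta_{i3}$ and $\delta_{j3}$ divide $R^{i3}_{j3}$, so they are either equal up to sign or without common variables. For $x_c-x_e$ and $x_c-x_{e'}$ this forces $e=e'$, and then it fails for $x_c-x_e$ and $x_d-x_{e'}$. This proves the claim.

Set $w_{ij}=\sy{a_{ij}}/\beta$ for $i,j\in\{2,3\}$. By the claim, each of the following is a difference of two monomials: the four $w_{ij}$, the difference of two of them in the same row or column, and $w_{22}-w_{23}-w_{32}+w_{33}$. Consider the scalar product for which the monomials are orthonormal. Then $(w_{ij},w_{ij})=2$, two entries in the same row or column have product $1$, and the norm of the alternating sum gives
$$(w_{22},w_{33})+(w_{23},w_{32})=1.$$
After exchanging the second and third columns if necessary, $(w_{23},w_{32})$ is $1$ or $2$.

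Suppose that it is $1$. Then $w_{23}$ and $w_{32}$ have exactly one term in common, with the same sign. Each of $w_{22}$ and $w_{33}$ has product $1$ with both, so it has this term too. Hence $(w_{22},w_{33})\geq 1$, a contradiction.

Thus $w_{23}=w_{32}$ and $(w_{22},w_{33})=-1$. It follows that $w_{22}+w_{33}-w_{23}$ has norm zero. Put $u=a_{22}$ and $v=a_{33}$. The cross-ratios $a_{23}$ and $a_{32}$ have the same symbol, and so do the cross-ratios $a_{23}/a_{22}$ and $a_{33}$. Therefore our block is
$$\begin{pmatrix}1&1&1\\ 1&u&uv\\ 1&uv&v\end{pmatrix}.$$
Its first two rows define an untwisted morphism to $X(2,5)$, which is surjective by Proposition \ref{ranktwo}. So $(u,v)$ takes every value in the open subset
$$\Omega=\{uv(u-1)(v-1)(uv-1)\neq 0\}\subset\mathbb{A}^2.$$
The determinant of the block is $(u-1)(v-1)-(uv-1)^2$. This non-constant polynomial is not divisible by any of $u$, $v$, $u-1$, $v-1$, $uv-1$. Hence it has a zero in $\Omega$, while it should be a unit on $X(k,n)$.
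\end{proof}

\begin{Proposition}\label{general}
If $l,s\geq 3$ and $f$ is untwisted, then $f$ is one of the morphisms \textup{(i)--(iv)}.
\end{Proposition}
\begin{proof}
Fix $i,i'$. Proposition \ref{row} gives distinct variables $y_1,\dots,y_s$ such that the binomial factors of $R^{ii'}_{jj'}$ are $\beta_{ii'}$ and $y_j-y_{j'}$. By Lemma \ref{distinct} we must have $\delta_{jj'}=\pm(y_j-y_{j'})$. Since $s\geq 3$, the variable $y_j$ is the only one common to all the $\delta_{jj'}$ with $j'\neq j$. So it does not depend on $i,i'$. In the same way there are distinct variables $z_1,\dots,z_l$ with $\beta_{ii'}=\pm(z_i-z_{i'})$. The $z_i$ differ from the $y_j$, because the two binomial factors in (\ref{rect}) have no common variable.

Proposition \ref{row}, applied in the two directions, now reads
\begin{equation}\label{twoways}
R^{ii'}_{jj'}=P^{ii'}(Y_j-Y_{j'})=P'_{jj'}(Z_i-Z_{i'}),
\end{equation}
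where $P^{ii'}$ does not involve $y_1,\dots,y_s$ and $P'_{jj'}$ does not involve $z_1,\dots,z_l$. A priori the choice between $Y_j=y_j$ and $Y_j=\hat{y}_j$ depends on $i,i'$. However, the second case occurs exactly when $y_3$ divides $R^{ii'}_{12}$, that is, when $y_3$ divides $P'_{12}$. So the choice is independent of $i,i'$. Similarly, the choice between $Z_i=z_i$ and $Z_i=\hat{z}_i$ is independent of $j,j'$.

By (\ref{twoways}) the quotient of $R^{ii'}_{jj'}$ by $(Z_i-Z_{i'})(Y_j-Y_{j'})$ depends neither on $j,j'$ nor on $i,i'$, and involves none of the $y_j$ and $z_i$. By (\ref{rect}) it equals $\pm x_C$ for some $C\subset[n]$. Define $\iota$ by $x_{\iota(i)}=z_i$ and $x_{\iota(l+j)}=y_j$. Comparing degrees, $k-|C|$ is $l$, $m-l$, $2$ or $m-2$ according as $(Z_i,Y_j)$ is $(\hat{z}_i,y_j)$, $(z_i,\hat{y}_j)$, $(z_i,y_j)$ or $(\hat{z}_i,\hat{y}_j)$.

Let $g$ be the corresponding morphism in Lemma \ref{table}. The symbols of $f$ are either all equal to the symbols (\ref{shape}) of $g$, or all opposite to them. In the second case the matrix of $f$ is the entrywise inverse of the matrix of $g$, which is excluded by Lemma \ref{inverse}. Hence $f=g$.
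\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $l=2$, or if $l,s\geq 3$, the statement follows from Lemma \ref{untwist} and Propositions \ref{ranktwo}, \ref{general}. If $s=2$ we apply the case $l=2$ to $\gamma\circ f$, noting that composition with $\gamma$ exchanges the types (i) and (ii).

Finally, let $\Bbbk=\C$ and let $f$ be holomorphic. The entries $a_{ij}$ with $i,j\geq 2$ are holomorphic maps to $\C\setminus\{0,1\}$, the quotient of the upper half-plane by $\Gamma(2)/\{\pm1\}$. By Borel's theorem \cite[Theorem 3.10]{Bo72}, a holomorphic map from a smooth quasi-projective variety to the quotient of a bounded symmetric domain by a torsion-free arithmetic group is algebraic. So $f$ is a morphism.
\end{proof}

\begin{Remark}\label{char2}
In characteristic $2$ the assignment $t\mapsto(\infty,0,1,t,t^2)$ is a non-constant morphism $X(2,4)\to X(2,5)$. Thus Theorem \ref{main} fails in this case.
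\end{Remark}

The following consequence removes the equivariance hypothesis from the classification of self-maps of the ordered projective configuration space in \cite{Fe08}. Let $\mathcal{E}(k,n)\subset(\P^{k-1})^n$ be the open set of configurations in linear general position.

\begin{Corollary}
Over $\C$, a holomorphic map $\Phi:\mathcal{E}(k,n)\to\mathcal{E}(l,m)$ either has image in a single $PGL(l)$-orbit, or lifts one of the morphisms \textup{(i)--(iv)}.
\end{Corollary}
\begin{proof}
The coordinates of the composition $\mathcal{E}(k,n)\to X(l,m)$ omit $0$ and $1$. By Picard's theorem they are constant along the orbits of the complex one-parameter subgroups of $PGL(k)$, hence along the $PGL(k)$-orbits. Since $\mathcal{E}(k,n)\cong PGL(k)\times X(k,n)$, the map $\Phi$ descends to a holomorphic map $X(k,n)\to X(l,m)$, and Theorem \ref{main} applies.
\end{proof}

\section{Automorphisms of $X(k,n)$ and of its GIT compactifications}\label{secaut}

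\subsection{The open moduli space}

\begin{Proposition}\label{autopen}
If $f:X(k,n)\to X(l,m)$ is an isomorphism, then $m=n$, and $f$ is a relabeling, possibly followed by the Gale transform. For $n\geq 5$ the group $\Aut(X(k,n))$ is $S_n$ if $n\neq 2k$, and $S_n\times\Z/2\Z$ if $n=2k$.
\end{Proposition}
\begin{proof}
Theorem \ref{main} applied to $f$ and $f^{-1}$ gives $m=n$, so $C=\emptyset$ and $\iota$ is a permutation. No Frobenius occurs, since $F_q$ has zero differential for $q>1$. The types (iii) and (iv) are not dominant, because $\dim X(l,m)>m-3$ for $3\leq l\leq m-3$. This proves the first assertion.

A relabeling acts on symbols by permuting the variables. The Gale transform sends (\ref{rect}) to $x_{H'}(x_a-x_b)(x_c-x_d)$, where $H'$ is the complement of $H\cup\{a,b,c,d\}$. So a permutation acting on $X(k,n)$ as the identity, or as $\gamma$, preserves every subset of cardinality four, and is trivial when $n\geq 5$. Moreover $H\neq H'$ when $n\geq 5$, so $\gamma\neq\mathrm{id}$. Since $\gamma$ is an involution commuting with $S_n$, the second assertion follows.
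\end{proof}

\subsection{The GIT quotients}
Let $b=(b_1,\dots,b_n)$ be positive rational weights with sum $k$, and let $Q_b(k,n)$ be the GIT quotient of $(\P^{k-1})^n$ by $PGL(k)$ for the corresponding polarization. A configuration is stable if and only if
$$\sum_{v_i\in W}b_i<\dim W$$
for every proper non-zero subspace $W\subset\Bbbk^k$ \cite[Chapter 11]{Do03}. We say that $b$ is \emph{admissible} if $b_i<1$ for all $i$, and $\sum_{i\in I}b_i<k-1$ for every $k$-subset $I$. The symmetric weights $b_i=k/n$ are admissible if and only if $k^2<n(k-1)$, which holds whenever $n\geq 5$.

To show that a pseudo-automorphism preserves the boundary we locate the boundary on the extremal rays of the effective cone. This argument is used in \cite{BM21} for $k=2$ and $n$ odd.

\begin{Lemma}\label{rays}
Let $b$ be admissible. Then $X(k,n)$ is open in $Q_b(k,n)$. A prime divisor of $Q_b(k,n)$ is disjoint from $X(k,n)$ if and only if its class spans an extremal ray of the effective cone in $\Cl(Q_b(k,n))\otimes\mathbb{R}$.
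\end{Lemma}
\begin{proof}
Let $U\subset(\P^{k-1})^n$ be the open set where at most one $p_I$ vanishes. Its complement has codimension at least two. For a configuration in $U$, a proper subspace $W$ contains at most $\dim W$ of the $v_i$, unless it is a hyperplane containing exactly $k$ of them. Hence the points of $U$ are stable. Since $n\geq k+2$, every configuration in $U$ contains $k+1$ points in linear general position. Therefore $U$ is a Zariski locally trivial principal $PGL(k)$-bundle over an open subset $V\subset Q_b(k,n)$, and it is the whole preimage of $V$.

All the fibers of the quotient morphism have dimension at least $\dim PGL(k)$. So a divisor of $Q_b(k,n)$ disjoint from $V$ would give a divisor of $(\P^{k-1})^n$ disjoint from $U$, and there is none. It follows that the effective divisors of $Q_b(k,n)$ correspond to the invariant effective divisors of $(\P^{k-1})^n$. These are cut out by the multihomogeneous $SL(k)$-invariant polynomials, and two of them are linearly equivalent on $Q_b(k,n)$ exactly when they have the same multidegree in $\Z^n$.

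By the first fundamental theorem of invariant theory, valid in any characteristic \cite{DP76}, the $SL(k)$-invariants are the polynomials in the $p_I$. Thus the effective cone is generated by the multidegrees $e_I$ of the $p_I$, which are the indicator vectors of the $k$-subsets. The sum of the coordinates outside $I$ vanishes on $e_I$ and is positive on the other $e_J$. So each $e_I$ spans an extremal ray, and the only invariants with multidegree on this ray are the scalar multiples of the powers of $p_I$. Hence the prime divisors on extremal rays are precisely the divisors $\{p_I=0\}$, and their complement in $V$ is $X(k,n)$.
\end{proof}

\begin{thm}\label{pseudo}
Let $b,b'$ be admissible, and let $\phi:Q_b(k,n)\dashrightarrow Q_{b'}(l,m)$ be an isomorphism in codimension one. Then $m=n$, and $\phi$ is induced by a relabeling, possibly followed by the Gale transform.
\end{thm}
\begin{proof}
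The map $\phi$ induces a bijection between prime divisors which respects linear equivalence. By Lemma \ref{rays} it matches the divisors disjoint from $X(k,n)$ with those disjoint from $X(l,m)$. The regular functions on either open set are the rational functions having poles only along these divisors. Thus $\phi$ induces an isomorphism between the coordinate rings of the affine varieties $X(l,m)$ and $X(k,n)$, and Proposition \ref{autopen} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainaut}]
By Theorem \ref{pseudo} we have inclusions of groups of birational maps
$$\Aut(Q(k,n))\subseteq\PsAut(Q(k,n))\subseteq\Aut(X(k,n)),$$
and the last group is computed in Proposition \ref{autopen}. The variety $Q(k,n)$ is the projective spectrum of the algebra spanned by the products of minors in which all the indices occur equally often. The group $S_n$ acts on this graded algebra. If $n=2k$, so does the automorphism $p_I\mapsto\pm p_{[n]\setminus I}$ of the Pl\"ucker algebra induced by taking orthogonal complements, see \cite[Chapter III]{DO88}. Hence every automorphism of $X(k,n)$ extends to $Q(k,n)$, and the three groups coincide.
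\end{proof}

\end{document}
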